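\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Cantor}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lin}{\operatorname{lin}}

\title{A Pointwise Quantitative Main Theorem\\
for Separable Metric Spaces\\ with Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Pointwise Quantitative Main Theorem}
\authorrunning{}\institute{}

\begin{document}
\maketitle

\begin{abstract}
The quantitative Main Theorem of Kawamura, Lim, Selivanova and Ziegler relates
the modulus of continuity of a function between compact metric spaces to that
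of a realizer, up to constant factors in the entropies. We prove a pointwise
Main Theorem for all continuous functions between all \emph{separable} metric
spaces, in which the entropy enters with factor~$1$, and we determine the
lower-order terms.

Let $h(x,n)$ be any assignment of lengths to points $x$ and precisions $n$ that
grows with $n$ and obeys Kraft's inequality at each precision; the entropy of a
compact space is one example. For all $\gamma>0$ and $c\geq1$ we construct a
representation for which the Main Theorem loses $(1+\gamma)c+\calO(1)$ bits of
precision, and in which \emph{every} name of $x$ reaches precision $n$ after
\[ (1+2^{-c})\cdot h\big(x,n+\calO(1)\big)\;+\;n/c\;+\;2\log_2c\;+\;\calO(1) \]
bits. Both the term $2^{-c}$ and the term $n/c$ are optimal, up to the factor
$1+\gamma$ in the loss. The loss may also grow with $n$. In particular every
compact metric space of entropy $\eta$ has an admissible representation with
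modulus of continuity $\eta\big(n+\calO(1)\big)+(1+\gamma)\log_2n+\calO(1)$,
and this fails for $\gamma=0$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation, Background, and Summary of Results}

An encoding of a metric space by infinite bit sequences has two jobs. A reader
should learn a point to high precision from few bits. A writer should be able
to produce those bits while knowing the point only approximately. On the unit
interval the two demands already conflict:
\begin{itemize}
\item The binary expansion gives precision $2^{-n}$ after $n$ bits. But near
$1/2$ no approximation suffices for writing even the first of them.
\item The signed binary expansion can be written from approximations that are
a few bits ahead of the output. But its usual encoding takes $2n$ bits.
\end{itemize}
We call the writer's lead the \emph{delay}, and the excess of the length over
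the entropy the \emph{redundancy}. This paper determines the worst-case
trade-off between them over all separable metric spaces.

\subsection{Qualitative and Quantitative Main Theorems}
\label{ss:Background}

A \emph{representation} of $X$ is a partial surjection
$\xi:\subseteq\Cantor\to X$ from Cantor space $\Cantor=\{0,1\}^\IN$, and $p$ is
a \emph{name} of $\xi(p)$. It is \emph{admissible} if it is continuous and every
continuous $\zeta:\subseteq\Cantor\to X$ factors as $\xi\circ F$ with continuous
$F$. A \emph{$(\xi,\upsilon)$-realizer} of $f:X\to Y$ is a map
$F:\dom(\xi)\to\dom(\upsilon)$ with $f\circ\xi=\upsilon\circ F$. For admissible
representations of second-countable T$_0$ spaces, the Main Theorem of Kreitz and
Weihrauch \cite{KW85,Wei00} identifies the continuous functions with those
having a continuous realizer.

Kawamura, Lim, Selivanova and Ziegler \cite{KLSZ18} make this quantitative for
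compact metric spaces. There, $\mu:\IN\to\IN$ is a \emph{modulus of continuity}
if arguments within distance $2^{-\mu(n)}$ have values within distance $2^{-n}$.
The \emph{entropy} $\eta(n)$ is the least $k$ such that $2^k$ closed balls of
radius $2^{-n}$ cover the space. A representation $\xi$ is \emph{linearly
admissible} if it has a modulus $\kappa(n)\leq\calO(\eta(n+\calO(1)))$, and if
every representation $\zeta$ with modulus $\nu$ factors as $\xi\circ F$, where
the first $\kappa(n)$ output bits of $F$ depend only on the first $\nu(Cn+C)$
input bits, for some constant $C$. The representation built in
\cite[\S3.1]{KLSZ18} has $\kappa(n)\leq\frac{27}{4}\eta(n+1)$.

The Main Theorem of \cite[\S4]{KLSZ18} concerns linearly admissible
representations of spaces with entropies $\eta$ and $\theta$. It translates
between a modulus $\mu$ of $f$ and a modulus $\nu$ of a realizer by
\begin{equation}\label{e:Old}
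\nu\in\lin(\eta)\circ\mu\circ\lin(\theta^{-1}),\qquad
\mu\in\lin(\eta^{-1})\circ\nu\circ\lin(\theta).
\end{equation}
Here $\lin$ allows constant factors in value and argument, and
$\theta^{-1}(k)=\min\{n:\theta(n)\geq k\}$. With a view to sharpening that
theorem, \cite[\S5]{KLSZ18} asks which spaces have (admissible) representations
with modulus $\eta(n+\calO(1))+\calO(1)$.

\subsection{Summary of Results}

We count the bits separately for each name. This leads to the following.
\begin{enumerate}
\item[a)] The quantitative Main Theorem holds pointwise, for all continuous
functions between all separable metric spaces (Theorem~\ref{t:Main}). No other
metric space has a continuous representation.
\item[b)] The lengths of names can be prescribed by any function $h(x,n)$ that
satisfies Kraft's inequality, a condition that is also necessary. With delay
$(1+\gamma)c(n)+\calO(1)$, the redundancy is essentially
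\[ \sum\nolimits_{t\leq n}\frac1{c(t)}\;+\;
\sum\nolimits_{t\leq n}2^{-c(t)}\big(h(x,t)-h(x,t-1)\big) \]
(Theorem~\ref{t:Coding}a). Each of the two sums is needed
(Theorem~\ref{t:Lower}a+b).
\item[c)] For compact spaces, the modulus $\frac{27}4\eta(n+1)$ improves to
$\eta(n+\calO(1))+(1+\gamma)\log n+\calO(1)$. The delay is linear whenever
$\eta\leq2^{\calO(n)}$ (Corollary~\ref{c:Compact}). The coefficient of $\log n$
cannot be lowered to $1$ (Theorem~\ref{t:Lower}c). This determines the worst case
of the question just quoted.
\end{enumerate}
Our condition on reductions is the local form of the one in \cite{KLSZ18}, and
does not imply the uniform one. This change cannot be avoided: the uniform
condition rules out the entropy factor $1$ (Theorem~\ref{t:Lower}d).
Remark~\ref{r:Uniform} recovers the uniform estimates \eqref{e:Old} for
entropies of at least linear growth. As in \cite{KLSZ18}, all results concern
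continuity. We make no claim that the representations or realizers are computable.

\subsection{Earlier and Related Work, Ideas and Methods}

The closest work is \cite{KLSZ18}, which builds on \cite{KSZ16}, and its
continuation by Lim and Ziegler \cite{LZ20}. The latter obtains quantitatively
admissible representations for a large class of compact spaces, extends the Main
Theorem to multifunctions and to other ground spaces, and names $\sigma$-compact
spaces as a next step. Schr\"oder and Steinberg \cite{SS17} treat non-compact
spaces in the different model of second-order complexity. An example of Pogudin
in \cite[\S2.1]{KLSZ18} trades length against delay on the unit interval.
Balka and Keleti \cite{BK23} study Lipschitz and H\"older images of the Cantor
set, where admissibility plays no role.

For discrete streams, Shayevitz, Meron, Feder and Zamir \cite{SMFZ} study
expected redundancy under a delay constraint for memoryless sources. Barmpalias
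and Lewis-Pye \cite{BL17} compress every stream to its prefix complexity plus
$\log n$, without a bound on the delay. Our Lemma~\ref{l:Kraft} is a
non-effective form of their layered Kraft--Chaitin lemma; see also \cite{She23}.

In a metric space the cells of a code must overlap. Passing to a tree by
duplicating points is the idea of multi-embeddings \cite{BM04} and clan
embeddings \cite{FL21} of finite spaces. We also borrow the exponential shifts
of Miller, Peng and Xu \cite{MPX13}, and random radii and telescoping volume
ratios as in \cite{FRT04}. Two further devices give the sharp bounds:
\begin{itemize}
\item Cutting a cell can leave slivers, which inflate the code at the next few
scales. We prevent this by measuring distance along chains through all those
scales (Lemma~\ref{l:Split}). As a result, the shift in the argument of $h$ does
not depend on the delay. The price is a factor $1+\gamma$, which resembles the
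loss in the H\"older exponent for random dyadic cubes in \cite{HT14}.
\item Rounding a code length to an integer can waste one bit at every cut. We cut
often, but pay this bit only once per $c$ scales. Places where the mass is
concentrated are cut out in advance. Elsewhere the pieces are light enough to be
packed into dyadic intervals almost perfectly (Lemma~\ref{l:Refine}).
\end{itemize}

\subsection{Overview}

Section~\ref{s:Delay} defines delay and Kraft profiles and proves the lower
bounds. Section~\ref{s:Coding} constructs the representations.
Section~\ref{s:Main} states and proves the Main Theorem.
Section~\ref{s:Conclusion} lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intuition and Definition of Admissibility with Delay}
\label{s:Delay}

Throughout, $(X,d)$ is a non-empty separable metric space,
$\IN=\{0,1,\ldots\}$, and $\log$ is binary. Balls $B(x,r)$ are closed. A set is
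\emph{$r$-separated} if its points have pairwise distance $>r$. We write $p|_k$
for the first $k$ bits of $p\in\Cantor$, and $\zeta[w]$ for the set of values of
$\zeta$ on sequences extending the word $w$. We say that \emph{$k$ bits of $p$
determine $l$ bits of $F(p)$} if $F(q)|_l=F(p)|_l$ for all $q\in\dom(F)$
extending $p|_k$.

A uniform modulus obliges the writer to produce equally many bits everywhere.
Where the space is small at the current scale, most of them carry no information,
and they cannot be reclaimed at finer scales. We therefore ask only for as many
bits as the reader of the name at hand needs.

\begin{definition}\label{d:Delay}
\begin{enumerate}
\item[a)] A \emph{local modulus} of a representation $\xi$ is a map
$\kappa:\dom(\xi)\times\IN\to\IN$ with $\diam\xi[p|_{\kappa(p,n)}]\leq2^{-n}$.
We put $\kappa^*(n):=\sup_p\kappa(p,n)$.
\item[b)] The pair $(\xi,\kappa)$ has \emph{delay} $c:\IN\to[0,\infty)$ if every
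continuous $\zeta:\subseteq\Cantor\to X$ factors as $\zeta=\xi\circ F$ with a
continuous $F$ such that, for all $p\in\dom(\zeta)$ and $k,n\in\IN$ with
$\diam\zeta[p|_k]\leq2^{-n-c(n)}$,
\[ k\text{ bits of $p$ determine }\kappa\big(F(p),n\big)\text{ bits of }F(p). \]
\item[c)] A \emph{Kraft profile} of $X$ is a map $h:X\times\IN\to\IN$,
non-decreasing in its second argument, such that $\sum_{x\in S}2^{-h(x,n)}\leq1$
for every $n$ and every $2^{-n}$-separated $S\subseteq X$. We put $h(x,-1):=0$ and
$\Delta h(x,n):=h(x,n)-h(x,n-1)$.
\end{enumerate}
\end{definition}
A representation that has some delay is admissible. Any non-decreasing
integer bound on $\kappa^*$ is a modulus of continuity in the sense of
Subsection~\ref{ss:Background}.

\subsection{Examples and Lower Bounds}

\begin{example}\label{x:Kraft}
The following are Kraft profiles.
\begin{enumerate}
\item[a)] $h(x,n)=\eta(n+1)$, if $X$ is compact with entropy $\eta$.
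\item[b)] $h(x,n)=\lceil-\log\fm(B(x,2^{-n-1}))\rceil$, for a Borel probability
measure $\fm$ of full support. Every separable $X$ carries such a measure.
\item[c)] $h(x,n)=\min\{K(j):d(x,z_j)\leq2^{-n-1}\}$, for a dense sequence
$(z_j)$ and prefix complexity $K$. This is the Kolmogorov complexity of $x$ at
precision $n+1$; cf.\ \cite{LM08}.
\item[d)] $h(x,n)=\min\{|w|:x\in\xi[w],\ \diam\xi[w]\leq2^{-n}\}$, for any
continuous representation $\xi$.
\end{enumerate}
\end{example}
By (d), the lengths of names in any continuous representation are bounded below
by a Kraft profile. The next theorem shows how much must be added in the worst
case.

\begin{theorem}\label{t:Lower}
Let $c:\IN\to\{1,2,\ldots\}$ be non-decreasing.
\begin{enumerate}
\item[a)] There is a compact ultrametric space, of entropy $\eta$ say, on which
every $(\xi,\kappa)$ of delay $c$ satisfies, for each fixed $a\in\IN$ and
infinitely many $n$,
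\[ \kappa^*(n)\;\geq\;\eta(n+a)+\sum\nolimits_{t=1}^n\frac1{c(t)+3}-\calO(1). \]
For constant $c$ its entropy is linear.
\item[b)] On $[0,1]^D$ with the maximum metric, whose entropy is $D(n-1)$ for
$n\geq1$, every $(\xi,\kappa)$ of delay $c$ satisfies
\[ \kappa^*(n)\;\geq\;D(n-1)+D\sum\nolimits_{t=1}^{n-1}2^{-c(t)-1}. \]
\item[c)] There is a compact ultrametric space of entropy $\eta(n)=n$ that has no
representation with modulus of continuity $n+\log(n+1)+\calO(1)$.
\item[d)] No representation of the space in (c) that is linearly admissible in the
uniform sense of Subsection~\ref{ss:Background} has a modulus of continuity
$(1+o(1))\,n$.
\end{enumerate}
\end{theorem}

\subsection{Proofs}

\begin{proof}[Example~\ref{x:Kraft}]
Let $S$ be $2^{-n}$-separated. A ball of radius $2^{-n-1}$ contains at most one
point of $S$, and the balls of that radius around the points of $S$ are disjoint.
This gives (a), (b) and (c). In (d), the minimizing words of the points of $S$
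are distinct and form a prefix-free set.\qed
\end{proof}

\begin{proof}[Theorem~\ref{t:Lower}]
We may take $\kappa$ to be the least local modulus, as this preserves the delay.
Then $\kappa(p,n)$ is non-decreasing in $n$, and for each $n$ the words
$p|_{\kappa(p,n)}$ form a prefix-free set. If $\zeta=\xi\circ F$ as in
Definition~\ref{d:Delay}b), call $F(p)|_{\kappa(F(p),n)}$ the \emph{$n$-word} of
$p$. It is the same for all sequences extending $p|_k$, provided that
$\diam\zeta[p|_k]\leq2^{-n-c(n)}$.

\smallskip\noindent a)
Let $N_0:=0$, $D_j:=1+c(N_j+1)\geq2$ and $N_{j+1}:=N_j+D_j$. Let
$X:=\prod_{j\geq0}\{0,\ldots,2^{D_j}\}$, where sequences that first differ at
index $j$ have distance $2^{-N_j}$. Let $\zeta$ list the symbols
$x_0,x_1,\ldots$ in fixed-length binary.

Fixing $x_0,\ldots,x_j$ leaves a set of diameter $2^{-N_{j+1}}$, so the
$(N_j+1)$-word depends on $x_0,\ldots,x_j$ only. For fixed $x_0,\ldots,x_{j-1}$,
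the $2^{D_j}+1$ values of $x_j$ give pairwise incomparable extensions of the
previous word (the empty word if $j=0$). One of them is longer by at least
$D_j+1$ bits. For $n=N_J+1$ we obtain
\[ \kappa^*(n)\geq\sum\nolimits_{j\leq J}(D_j+1),\qquad\text{whereas}\qquad
\eta(n)\leq1+\sum\nolimits_{j\leq J}(D_j+2^{1-D_j}). \]
Now $1-2^{1-D_j}\geq D_j/(D_j+2)\geq\sum_{N_j<t\leq N_{j+1}}1/(c(t)+3)$. Finally
$\eta(n+a)\leq\eta(n)+\calO(1)$ for these $n$, since either the $D_j$ are bounded
or $n+a\leq N_{J+1}$ for all large $J$.

\smallskip\noindent b)
Let $\zeta$ encode a point by a self-delimiting list of closed cubes
$[0,1]^D=I_0\supseteq I_1\supseteq\cdots$ containing it, where $I_k$ has rational
corners and side $2^{-k}$. We may assume $\kappa^*(n)<\infty$. For
$1\leq t\leq n$ and each of the at most $2^{\kappa^*(t)}$ many $t$-words $w$, let
$M_{t,w}$ be the closure of the set of centers of $I_{t+c(t)}$ over all
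$\zeta$-names with $t$-word $w$. These centers lie in $\xi[w]$, so
$\vol M_{t,w}\leq2^{-Dt}$. Thus $V_t:=\sum_w\vol M_{t,w}$ satisfies
$V_n\leq2^{\kappa^*(n)-Dn}$. Also $V_1\geq2^{-D}$, since the sets $M_{1,w}$
cover $[\frac14,\frac34]^D$.

Given $I_0,\ldots,I_{t+c(t)}$, the center of $I_{t+1+c(t+1)}$ can be any rational
point of the cube of side $2^{-t-c(t)-1}$ concentric with $I_{t+c(t)}$. Hence the
sets $M_{t+1,w'}$ with $w'$ extending $w$ cover the Minkowski sum of $M_{t,w}$
and a cube of that side. The Brunn--Minkowski inequality
$\vol(M+I)^{1/D}\geq\vol(M)^{1/D}+\vol(I)^{1/D}$ yields
$V_{t+1}\geq(1+2^{-c(t)-1})^DV_t$. Multiply these estimates and use
$\log(1+y)\geq y$ on $[0,1]$.

\smallskip\noindent c)
Let $X$ be the disjoint union of sets $X_t$ with $2^t$ points, $t\in\IN$, and a
singleton $X_\infty$. Distinct points $x\in X_t$ and $x'\in X_{t'}$ have distance
$2^{-\min\{t,t'\}}$. This space is compact and has exactly $2^n$ closed balls of
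radius $2^{-n}$. For each $x\in X_t$, the first $\kappa^*(t+1)$ bits of a name of
$x$ begin no name of any other point. Kraft's inequality gives
$\sum_t2^{t-\kappa^*(t+1)}\leq1$, but $\sum_t1/(t+2)$ diverges.

\smallskip\noindent d)
Let $\zeta$ spend $t+1$ bits, for $t=0,1,\ldots$, on saying which point of $X_t$
is meant, if any. It has modulus $\nu(m)=\sum_{t<m}(t+1)$, and the points of $X_m$
have names with a common prefix of length $\nu(m)$. Apply a linear reduction with
constant $C\geq1$ to these names, where $m=Cn+C$. The resulting $2^m$ names agree
on $\kappa^*(n)\geq n$ bits and differ pairwise within $\kappa^*(m+1)$ bits.
Therefore $\kappa^*(m+1)\geq m+n$, and $\limsup_n\kappa^*(n)/n\geq1+1/C$.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations of Optimal Redundancy}
\label{s:Coding}

\begin{theorem}\label{t:Coding}
For every $\gamma\in(0,1]$ there is $a\in\IN$ such that the following holds for
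every separable metric space $X$ and every Kraft profile $h$ of $X$.
\begin{enumerate}
\item[a)] Let $c:\IN\to[1,\infty)$ satisfy $c(n)\leq c(n+1)\leq c(n)+1$. Then $X$
has a representation $(\xi,\kappa)$ of delay $(1+\gamma)c+a$ such that, for every
name $p$ of every $x$ and all $n$,
\begin{equation}\label{e:Coding}
\kappa(p,n)\leq h(x,n+a)+\sum_{t<n}\frac1{c(t)}
+\sum_{t\leq n+a}\frac{\Delta h(x,t)}{2^{c(t)}}+2\log c(n)+a .
\end{equation}
\item[b)] Suppose that $\bar h(n):=\sup_xh(x,n)$ is finite for all $n$. Then $X$
has a representation $(\xi,\kappa)$ of some delay such that, for every name $p$ of
every $x$ and all $n$,
\[ \kappa(p,n)\;\leq\;h(x,n+a)+(1+\gamma)\log(n+1)+a . \]
If $\bar h(n)\leq2^{\calO(n)}$, then the delay is $\calO(n)$.
\item[c)] If $h$ comes from a measure $\fm$ as in Example~\ref{x:Kraft}b), then in
(a) and (b) we may also require $\kappa(p,n)\geq-\log\fm(B(x,2^{-n}))$.
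\end{enumerate}
\end{theorem}
Compare \eqref{e:Coding} with Theorem~\ref{t:Lower} for a large constant $c$.
With delay $\lfloor(1-\gamma)c\rfloor$ the bound becomes false for two separate
reasons: its first sum is too small for the space in Theorem~\ref{t:Lower}a), and
its second sum is too small for the cube of dimension $D\geq2^c$.

Theorem~\ref{t:Coding} follows from the next statement by choosing a schedule. The
construction cuts the space at precisions $n_k$, looks $E_k$ bits ahead while
doing so, and pays for rounding once in $P$ cuts.

\begin{proposition}\label{p:Schedule}
For $0<\beta\leq\frac1{10}$ and integers $P,T\geq1$ there are integers
$\ell,C\geq1$ with the following property. Let $h$ be a Kraft profile of $X$. Let
$0=n_0<n_1<\cdots$ and $0<E_1\leq E_2\leq\cdots$ be multiples of $\ell$ with
\begin{equation}\label{e:Schedule}
n_k-n_{k-1}\geq3\ell,\qquad n_{P\lceil k/P\rceil}\leq n_k+E_k\leq n_{k+T}
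\qquad(k\geq1).
\end{equation}
Then $X$ has a representation $(\xi,\kappa)$ whose delay at $n\in[n_{k-1},n_k)$
is $n_k+E_k+3\ell-n$, and such that for these $n$ and every name $p$ of every $x$,
\begin{multline}\label{e:Length}
\kappa(p,n)\;\leq\;h(x,n+4\ell)+\big(\tfrac1P+17\beta\big)k
+(1+\beta)\log(n-n_{k-1}+1)\\
+\sum\nolimits_{0<j<k}2^{-E_j/(1+\beta)}(h_j-h_{j-1})+C ,
\end{multline}
where $h_0:=0$ and $h_j:=h(x,n_j+4\ell)$ for $j\geq1$. If $h$ comes from a measure
$\fm$, then moreover $\kappa(p,n)\geq-\log\fm(B(x,2^{-n}))$.
\end{proposition}

\subsection{Anchors, Nodes, and Refinements}
\label{ss:Nodes}

Fix the data of Proposition~\ref{p:Schedule}. Put $G:=100T$,
$\delta:=\beta^4/20$ and $C_1:=1+\log(20/\beta^3)$. Choose $\ell$ so large that
$L:=2^\ell$ satisfies
\begin{equation}\label{e:L}
L\geq100G,\qquad L\geq\frac{4P^2}{\beta\delta^2},\qquad
L^{\beta/(1+\beta)}\geq\frac{39\,C_1G}{\beta}.
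\end{equation}
\emph{Level} $i$ refers to the radius $r_i:=L^{-i}$. Put $s_k:=n_k/\ell+3$ and
$b_k:=E_k/\ell$. For $k\geq1$, \emph{block} $k$ consists of the levels
$s_{k-1}<i\leq s_k$; it has at least three of them. We shall use
$\sum_{t\geq1}2^{-\beta t}\leq2/\beta$ and $\sum_{t\geq1}t^{-1-\beta}\leq2/\beta$.

\subsubsection*{Measures.}
For any $\pi:X\to\IN$ and $r>0$ there is an $r$-separated, hence countable, set
$S$ such that every $x$ has some $z\in S$ with $d(x,z)\leq r$ and
$\pi(z)\leq\pi(x)$. Indeed, take the union of an increasing sequence of maximal
$r$-separated subsets of the sets $\{\pi\leq j\}$. Call $S$ a
\emph{$(\pi,r)$-net}.

Let $\sigma_i$ give mass $2^{-h(z,\ell i)}$ to each point $z$ of an
$(h(\cdot,\ell i),r_i)$-net. If $h$ comes from a measure $\fm$, take
$\sigma_i:=\fm$ instead. In both cases
\begin{equation}\label{e:Sigma}
\sigma_i(X)\leq1,\qquad \sigma_i(B(x,r_i))\geq2^{-h(x,\ell i)}\quad(x\in X).
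\end{equation}
For $i$ in block $k$ define
\begin{gather*}
\omega_i:=\frac{\beta^3}{20}\,2^{-\beta k}(i-s_{k-1})^{-1-\beta},\qquad
\sigma:=\sum_{i>s_0}\omega_i\sigma_i,\\
\nu_i:=\begin{cases}2^{-\beta k}\sigma&\text{if }i\in\{s_k-2,\,s_k\},\\
2^{-\beta k}\omega_i\sigma_i&\text{otherwise.}\end{cases}
\end{gather*}
Then $\sum_i\omega_i\leq\beta/5$, and $\nu_i\geq2^{-\beta k}\omega_i\sigma_i$ at
every level. Moreover
\begin{equation}\label{e:Tail}
\sum\nolimits_{i>s_k}\nu_i\;\leq\;\tfrac5\beta\,2^{-\beta k}\sigma\qquad(k\geq0).
\end{equation}
So $\nu:=\sum_{i>s_0}\nu_i$ has mass at most $1$, and $\nu\leq\fm$ if $h$ comes
from $\fm$. Put $H_{-1}:=H_0:=0$ and $H_k(x):=-\log\sigma(B(x,r_{s_k}))$ for
$k\geq1$; this is non-decreasing in $k$. For $k\geq1$ call $x$ \emph{$k$-flat} if
\[ \sigma(B(x,r_{s_k-1}))\;\geq\;\delta\cdot\sigma(B(x,r_{s_k-2})). \]

\subsubsection*{Anchors.}
Let $Z_i$ be a $(\pi_i,4r_i)$-net for
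$\pi_i(x):=\lfloor-\log\nu_i(B(x,2r_i))\rfloor$. Its points are the
\emph{anchors} of level $i$. Anchors of different levels count as different
objects. An anchor $z\in Z_i$ has \emph{weight} and \emph{region}
\[ w(z):=\nu_i(B(z,2r_i)),\qquad
U_z:=\{x\in B(z,4r_i):\pi_i(z)\leq\pi_i(x)\}. \]
The regions of level $i$ cover $X$. We write $w(A)$ for the total weight of a set
of anchors. The balls $B(z,2r_i)$ are disjoint, so
\begin{equation}\label{e:Pack}
w\big(Z_i\cap B(x,R)\big)\;\leq\;\nu_i(B(x,R+2r_i)).
\end{equation}
Say that $z\in Z_i$ \emph{serves} $x$ if $d(x,U_z)<r_i$. In that case
\begin{equation}\label{e:Serve}
d(x,z)<5r_i\qquad\text{and}\qquad w(z)\;\geq\;\tfrac12\nu_i(B(x,r_i))\;>\;0,
\end{equation}
because $B(x,r_i)\subseteq B(x',2r_i)$ for some $x'\in U_z$.

\begin{definition}\label{d:Node}
Put $\rho_{k,i}:=\frac1{2T}\cdot\#\{j:1\leq j\leq k,\ s_j<i<s_j+b_j\}$. A
\emph{node of rank $k\geq0$} is a triple $(Q,A,\Phi)$ consisting of a non-empty set
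$Q\subseteq X$, sets $A_i\subseteq Z_i$ for $i>s_k$, and a real number $\Phi$,
such that
\begin{enumerate}
\item[N1)] $\diam Q\leq10r_{s_k-2}$ if $k\geq1$;
\item[N2)] for all $i>s_k$, every $x\in Q$ has some $z\in A_i$ with
$d(x,U_z)\leq\rho_{k,i}r_i$, and $B(z,5r_i)$ meets $Q$ for every $z\in A_i$;
\item[N3)] $\sum_{i>s_k}w(A_i)\leq\Phi$.
\end{enumerate}
\end{definition}
The number $\Phi$ is the share of code space reserved for the node. The
\emph{root} $(X,(Z_i),1)$ is a node of rank $0$. Since $s_j+b_j\leq s_{j+T}$ by
\eqref{e:Schedule}, we always have $\rho_{k,i}\leq\frac12$.

The anchors of a node form a forest. For $z\in A_{i+1}$ with $i>s_k$, pick
$y\in Q\cap B(z,5r_{i+1})$, and let the \emph{parent} of $z$ be some $z'\in A_i$
with $d(y,U_{z'})\leq r_i/2$. As $10r_{i+1}<r_i/2$,
\begin{equation}\label{e:Parent}
\text{a point served by an anchor is served by all its ancestors.}
\end{equation}

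The first lemma cuts a node into overlapping pieces while duplicating little
weight. Put $\eps_k:=13\,(G/L)^{b_k}$, which is non-increasing in $k$.

\begin{lemma}\label{l:Split}
Let $(Q,A,\Phi)$ have rank $k-1$. Put $s:=s_k$ and
$\alpha_u:=\log\frac{w(A_s)}{\beta\,w(u)}$ for $u\in A_s$. There are nodes
$(Q_u,A^u,\Phi_u)$ of rank $k$ with $Q_u\subseteq Q$, indexed by some of the
$u\in A_s$, such that
\begin{enumerate}
\item[a)] every non-empty subset of $Q$ of diameter $\leq r_{s+b_k}$ lies in some
$Q_u$;
\item[b)] $u$ serves every point of $Q_u$;
\item[c)] $\sum_u2^{-\eps_k\alpha_u}\Phi_u\leq(1+\beta)\sum_{i>s}w(A_i)$.
\end{enumerate}
\end{lemma}

\begin{definition}\label{d:Refine}
A \emph{refinement} of a node $(Q,A,\Phi)$ of rank $k-1$ is a countable family of
nodes $(Q',A',\Phi')$ with $Q'\subseteq Q$, its \emph{children}, each with an
integer $\len(Q')$, such that
\begin{enumerate}
\item[R1)] every non-empty subset of $Q$ of diameter $\leq r_{s_k+b_k}$ lies in
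some $Q'$;
\item[R2)] $\sum2^{-\len(Q')}\leq1-\beta/2$;
\item[R3)] if a child has rank $j\geq k$, then some $v\in A_{s_j-2}$ serves all
points of $Q'$, and $\Phi'\leq\nu(B(x,7r_{s_j-2}))$ for all $x\in Q'$.
\end{enumerate}
The \emph{waste} of a child is $\len(Q')-\log(\Phi/\Phi')$.
\end{definition}

\begin{lemma}\label{l:Refine}
Let $(Q,A,\Phi)$ have rank $k-1$.
\begin{enumerate}
\item[a)] If $Q$ has no $k$-flat point, then there is a refinement into children
of rank $k$ such that, for every child and every $x\in Q'$, the waste lies between
$0$ and
\[ 7\beta+\eps_k\big(H_k(x)-H_{k-2}(x)+C_1\big). \]
\item[b)] If $P$ divides $k-1$, then there is a refinement with all wastes between
$0$ and $1+7\beta$. Each child has some rank $j\in\{k-1,\ldots,k-1+P\}$ and
contains no $j'$-flat point for $j<j'\leq k-1+P$.
\end{enumerate}
\end{lemma}

The last lemma turns a refinement into codewords that reveal their information
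gradually.

\begin{lemma}\label{l:Kraft}
Let the vertices of a countable forest of finite height carry integers $\len(v)$
with $\sum_v2^{-\len(v)}\leq1$. Then its leaves $u$ have pairwise
prefix-incomparable codewords of length $\len(u)$ with the following property. If
$v$ is an ancestor of $u$ with $\len(v)\leq\len(u)$, then every leaf whose codeword
shares its first $\len(v)$ bits with that of $u$ lies below $v$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Lemma~\ref{l:Split}]
Put $i^*:=s+b_k-1$ and $\tau:=G^{i^*-s}r_{i^*+1}$. For $z\in A_i$ let
$V_z:=\{x:d(x,U_z)\leq\rho_{k-1,i}r_i\}$. Then $V_z\subseteq B(z,5r_i)$, and the
sets $V_z$ of each level cover $Q$. Each $u\in A_s$ gets a \emph{toll}
$t_u\in[0,1]$, to be chosen at the end.

For $s\leq i\leq i^*$, an \emph{$i$-chain} from $u$ to $x\in X$ is a sequence
$u=z_s,\ldots,z_i,z_{i+1}=x$ with $z_j\in A_j$ for $j\leq i$. Its cost is
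\[ t_u\,r_s/G\;+\;\sum\nolimits_{j=s}^iG^{j-s}\,d(z_{j+1},V_{z_j}). \]
Let $\psi^i_u(x)$ be the infimum of these costs, and
$\ex^i_u:=\psi^i_u-\inf_v\psi^i_v$. The \emph{excess} $\ex^i_u$ is
$2G^{i-s}$-Lipschitz. Define, for $i>s$,
\begin{align*}
Q_u&:=\{x\in Q:\ex_u^{i^*}(x)<3\tau\},\\
\tilde A^u_i&:=\{z\in A_i:\ex_u^{\min\{i-1,i^*\}}(z)<13\tau\}.
\end{align*}
Let $A^u_i$ consist of those $z\in\tilde A^u_i$ for which $B(z,5r_i)$ meets $Q_u$,
and let $\Phi_u:=\sum_{i>s}w(A^u_i)$. Discard all $u$ with $Q_u=\emptyset$.

\smallskip\noindent\emph{Overlap.}
Given a subset of $Q$ of diameter $\leq r_{i^*+1}$, pick a point $x$ in it and $u$
with $\ex_u^{i^*}(x)<\tau$. By the Lipschitz bound the subset lies in $Q_u$. This
proves (a).

\smallskip\noindent\emph{Cheap chains stay close to their endpoint.}
Let $x\in Q_u$. Take an $i^*$-chain $(z_j)$ from $u$ to $x$ of cost less than
$\inf_v\psi_v^{i^*}(x)+3\tau$. We claim that
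\begin{equation}\label{e:Close}
D:=d(x,V_{z_i})\;\leq\;11\,r_i/G\;<\;r_i/(2T)\qquad(s\leq i\leq i^*).
\end{equation}
For $j<i^*$ we have
$d(x,V_{z_j})\leq d(z_{j+1},V_{z_j})+5r_{j+1}+d(x,V_{z_{j+1}})$. Hence the terms
$j\geq i$ of the cost add up to at least $G^{i-s}(D-10r_{i+1})$.

Now replace $z_j$, for $i\leq j\leq i^*$, by some $z'_j\in A_j$ with
$x\in V_{z'_j}$. In the new chain the terms $j\geq i$ add up to at most
$\sum_{j\geq i}5G^{j-s}r_{j+1}\leq10G^{i-s}r_{i+1}$. If $i>s$, the only other term
that changes is $j=i-1$, and it grows by at most
$G^{i-1-s}d(z_i,z'_i)\leq G^{i-1-s}(D+10r_i)$. If $i=s$, the toll term grows by at
most $r_s/G$, which obeys the same bound. The new chain cannot be cheaper by more
than $3\tau\leq3G^{i-s}r_{i+1}$. Dividing by $G^{i-s}$, we get
\[ D-10r_{i+1}\;\leq\;(D+10r_i)/G+13r_{i+1}. \]
Since $L\geq100G$ and $G=100T$, this implies \eqref{e:Close}.

\smallskip\noindent\emph{The pieces are nodes.}
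For $i=s$, \eqref{e:Close} gives $d(x,U_u)<r_s$. This is (b), and it implies N1).
For $s<i\leq i^*$ it gives $d(x,U_{z_i})\leq\rho_{k,i}r_i$. Also
$\ex_u^{i-1}(z_i)<3\tau$, because the part of the chain up to $z_i$ can be replaced
by any $(i-1)$-chain to $z_i$. Hence $z_i\in A^u_i$. For $i>i^*$, take any
$z\in A_i$ with $x\in V_z$. Then $d(x,z)\leq5r_{i^*+1}$, so
$\ex_u^{i^*}(z)<3\tau+10\tau$ and $z\in A^u_i$. This proves N2), and N3) holds by
definition.

\smallskip\noindent\emph{Choice of the tolls.}
Let $t_u:=\max\{0,1-Y_u\}$ for independent random variables $Y_u$ with
$\Pr[Y_u>y]=2^{-\alpha_uy}$ for $y\geq0$. Then
$\Pr[t_u<y]=\min\{1,2^{-\alpha_u(1-y)}\}$ for $y>0$. Write $\eps:=\eps_k$.
Considering $y>0$ and $y\leq0$ separately, we find for all $y\leq\infty$ that
\begin{equation}\label{e:Shift}
2^{-\eps\alpha_u}\Pr[t_u<y+\eps]\;\leq\;\Pr[t_u<y]+2^{-\alpha_u}.
\end{equation}
Fix $z\in A_i$ with $i>s$. We have
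$\psi_u^{\min\{i-1,i^*\}}(z)=(a_u+t_u)\,r_s/G$ with numbers $a_u\geq0$ that do not
depend on the tolls. Since $13\tau=\eps r_s/G$,
\[ z\in\tilde A^u_i\iff t_u<y_u+\eps,\qquad\text{where}\quad
y_u:=\inf\nolimits_{v\neq u}(a_v+t_v)-a_u . \]
The variable $y_u$ is independent of $t_u$, and the events $t_u<y_u$ are pairwise
disjoint. As $\sum_u2^{-\alpha_u}=\beta$, inequality \eqref{e:Shift} yields
$\sum_u2^{-\eps\alpha_u}\Pr[z\in\tilde A^u_i]\leq1+\beta$. Multiply by $w(z)$ and
sum over $z$. The expectation of $\sum_u2^{-\eps\alpha_u}\sum_{i>s}w(\tilde A^u_i)$
is therefore at most the right-hand side of (c), and some choice of tolls satisfies
(c).\qed
\end{proof}

\begin{proof}[Lemma~\ref{l:Refine}]
Put $\Psi:=(1+4\beta)\Phi$, so that $\log(\Psi/\Phi)\leq6\beta$. For R2) it suffices
to show $\Psi\sum2^{-\len(Q')}\leq(1+3\beta)\Phi$.

\smallskip\noindent a)
Apply Lemma~\ref{l:Split}. Let $x\in Q_u$, and let $v$ be the ancestor of $u$ at
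level $s-2$. By \eqref{e:Parent}, $v$ serves $x$. All anchors of $A^u$ lie within
distance $10r_s+5r_{s+1}$ of $x$. We use in turn \eqref{e:Pack} with
\eqref{e:Tail}, the fact that $x$ is not $k$-flat, and \eqref{e:Serve}:
\begin{equation}\label{e:Light}
\begin{split}
\Phi_u\;\leq\;\tfrac5\beta\,2^{-\beta k}\sigma(B(x,r_{s-1}))
&\;\leq\;\tfrac{5\delta}\beta\,\nu_{s-2}(B(x,r_{s-2}))\\
&\;\leq\;\tfrac{10\delta}\beta\,w(v)\;=\;\tfrac12\beta^3w(v).
\end{split}
\end{equation}
Give $u$ the \emph{class} $(v,t)$, where $t:=\lceil\eps_k\alpha_u/\beta\rceil\geq1$.
For each class choose a capacity $\phi\in\big(\frac12\beta^2w(v),\beta^2w(v)\big]$
such that $\log(\Psi/\phi)+\beta t$ is an integer. Put the members $u$ of the class,
with sizes $\Phi_u$, one after another into bins of capacity $\phi$, closing a bin
when the next member does not fit. By \eqref{e:Light}, every closed bin is filled to
at least $(1-\beta)\phi$. At most one bin per class is never closed.

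Each bin becomes a child, with
\[ Q':=\bigcup Q_u,\quad A'_i:=\bigcup A^u_i,\quad\Phi':=\phi,\quad
\len(Q'):=\log(\Psi/\phi)+\beta t, \]
where the unions range over its members. Conditions N2), N3) and R1) are inherited.
Conditions N1) and R3) hold because $v$ serves all of $Q'$ and $\phi\leq w(v)$.
Counting closed and unclosed bins separately, Lemma~\ref{l:Split}c) gives
\[ \Psi\sum2^{-\len(Q')}=\sum_{\text{bins}}2^{-\beta t}\phi
\leq\frac{1+\beta}{1-\beta}\sum_{i>s}w(A_i)+\frac2\beta\,\beta^2w(A_{s-2})
\leq(1+3\beta)\Phi . \]
The waste is $\log(1+4\beta)+\beta t\leq7\beta+\eps_k\alpha_u$ for every member $u$.

It remains to bound $\alpha_u$ in terms of $x\in Q_u$. By \eqref{e:Serve},
$w(u)\geq\frac122^{-\beta k-H_k(x)}$. If $k\geq3$, then $A_s$ lies within distance
$10r_{s_{k-1}-2}+5r_s$ of $x$, and
$10r_{s_{k-1}-2}+7r_s\leq r_{s_{k-1}-3}\leq r_{s_{k-2}}$. So \eqref{e:Pack} gives
$w(A_s)\leq2^{-\beta k-H_{k-2}(x)}$. For $k\leq2$ the same bound holds because
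$\sigma(X)\leq1$. Hence $\alpha_u\leq H_k(x)-H_{k-2}(x)+\log(2/\beta)$, and
$\log(2/\beta)\leq C_1$.

\smallskip\noindent b)
For $k\leq j\leq k-1+P$, let $S_j$ be a maximal $2r_{s_j-1}$-separated set of
$j$-flat points. Call its elements \emph{centers of rank $j$}. Every point $z$ has
at most $1/\delta$ of them within distance $4r_{s_j-1}$. Indeed, for such centers
$y$ the balls $B(y,r_{s_j-1})$ are disjoint subsets of $B:=B(z,5r_{s_j-1})$, and
each has measure at least $\delta\sigma(B(y,r_{s_j-2}))\geq\delta\sigma(B)>0$.

Choose $R_j$ uniformly at random from $[2r_{s_j-1},3r_{s_j-1}]$. The balls
$B_y:=B(y,R_j)$, $y\in S_j$, cover all $j$-flat points. Well-order the disjoint union
of the $S_j$ so that higher ranks come first. For $y\in S_j$ put
\[ Q_y:=\big(Q\cap B(y,R_j+r_{s_j})\big)\setminus\bigcup\nolimits_{y'<y}B_{y'},
\qquad\text{and put}\quad Q_\infty:=Q\setminus\bigcup\nolimits_yB_y . \]
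The children are the non-empty ones among these sets. Here $Q_y$ gets the rank of
$y$, and $Q_\infty$ gets rank $k-1$. A child $Q'$ of rank $j$ is equipped with
\begin{gather*}
A'_i:=\{z\in A_i:B(z,5r_i)\cap Q'\neq\emptyset\}\quad(i>s_j),\\
\Phi':=\sum\nolimits_{i>s_j}w(A'_i),\qquad\len(Q'):=\lceil\log(\Psi/\Phi')\rceil .
\end{gather*}
The claims about waste and flat points, and N2) and N3), are immediate. For
$y\in S_j$ we have $\diam Q_y\leq8r_{s_j-1}<r_{s_j-2}/2$. This gives N1). It also
gives R3), by \eqref{e:Pack} and by N2) for $Q$ at one point of $Q_y$. For R1), note
that \eqref{e:Schedule} implies $r_{s_k+b_k}\leq r_{s_j}$ for all $j\leq k-1+P$. So
a subset of $Q$ of diameter $\leq r_{s_k+b_k}$ lies in $Q_y$ for the first $y$ such
that it meets $B_y$, and in $Q_\infty$ if there is none.

For R2), fix $z\in A_i$. Only children of rank $j$ with $s_j<i$ can inherit $z$.
Call a center $y$ of such a rank $j$ \emph{near} if $d(y,z)\leq4r_{s_j-1}$, and
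\emph{critical} if $|d(y,z)-R_j|\leq2r_{s_j}$. There are at most $P/\delta$ near
centers. Each is critical with probability at most $4/L$, and no other center is
critical. Only $Q_\infty$ and the children of near centers can inherit $z$.

Suppose that no center is critical. Then for each center $y$ of rank $j$ with
$s_j<i$, the ball $B(z,5r_i)$ either lies in $B_y$ or misses $B(y,R_j+r_{s_j})$. So
$z$ can be inherited only by the child of the first such $y$ with
$B(z,5r_i)\subseteq B_y$, or by $Q_\infty$ if there is none. The expected number of
children that inherit $z$ is therefore at most
$1+\frac4L(P/\delta)^2\leq1+\beta$, by \eqref{e:L}. For some choice of the radii we
get $\sum\Phi'\leq(1+\beta)\Phi$, and R2) follows.\qed
\end{proof}

\begin{proof}[Lemma~\ref{l:Kraft}]
Each leaf has finitely many possible codewords, and each constraint involves two
leaves. By compactness it suffices to treat finitely many leaves together with their
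ancestors.

Regard a leaf $u$ as an item of size $2^{-\len(u)}$. Process the other vertices $v$
from the bottom up. At $v$, take the current items below $v$ that are smaller than
$2^{-\len(v)}$. Pack them in order of decreasing size into boxes of size
$2^{-\len(v)}$, and let the boxes replace them as items. All sizes are powers of two,
so all boxes but one are full, and the total size grows by at most $2^{-\len(v)}$.
At the end the total size is at most $1$. Pack the remaining items into $[0,1)$ in
order of decreasing size.

Now every leaf and every box occupies a dyadic interval, and this defines the
codewords. After $v$ was processed, each leaf below $v$ was part of an item of size
at least $2^{-\len(v)}$ that contains only leaves below $v$. This is the required
property.\qed
\end{proof}

\begin{proof}[Proposition~\ref{p:Schedule}]
\emph{The representation.}
We grow a tree of nodes. Refine the root by Lemma~\ref{l:Refine}b). Then refine each
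descendant by Lemma~\ref{l:Refine}a) until rank $P$ is reached; this is possible
since the relevant flat points are absent. At rank $P$ use
Lemma~\ref{l:Refine}b) once more, then Lemma~\ref{l:Refine}a) until rank $2P$, and so
on. Along every branch the ranks are non-decreasing and unbounded.

For a node $(Q,A,\Phi)$ of rank $k-1$, take the forest of its anchors up to level
$s_{k-1+P}$, with
\[ \len(z):=\Big\lceil\log\frac{2\Phi}{\beta\,w(z)}\Big\rceil . \]
Add each child of rank $\geq k$ as a leaf below its anchor $v$ from R3), and a child
of rank $k-1$ as an isolated vertex. By N3) and R2), Lemma~\ref{l:Kraft} applies. It
gives the children non-empty, prefix-free codewords. Let $p$ be a $\xi$-name of $x$
if $p$ is the concatenation of the codewords along an infinite branch all of whose
sets contain $x$. The branch is determined by $p$, and then $x$ is unique by N1).

\smallskip\noindent\emph{The local modulus.}
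Let $p$ be a name of $x$ and $n_{k-1}\leq n<n_k$. The level
$i:=\max\{\lfloor n/\ell\rfloor+2,\ s_{k-1}+1\}$ satisfies
\[ i\leq s_k-2,\quad 10r_i\leq2^{-n},\quad\ell i\leq n+4\ell,\quad
1\leq i-s_{k-1}\leq n-n_{k-1}+1 . \]
Let $(Q,A,\Phi)$ be the last node of rank $<k$ on the branch of $p$, and
$(Q',A',\Phi')$ the next one. Let $\Lambda$ be the total length of the codewords
leading to $Q$, and $z\in A_i$ the ancestor of the leaf $Q'$ at level $i$. Put
\[ \kappa(p,n):=\Lambda+\min\{\len(z),\len(Q')\}. \]
By Lemma~\ref{l:Kraft}, every name extending $p|_{\kappa(p,n)}$ passes through $Q$
and then through a child below $z$. By R3) and \eqref{e:Parent}, $z$ serves the point
it names. Thus $\diam\xi[p|_{\kappa(p,n)}]\leq10r_i\leq2^{-n}$.

\smallskip\noindent\emph{The delay.}
Let $\zeta:\subseteq\Cantor\to X$ be continuous and $q\in\dom(\zeta)$. Walk down from
the root. At a node of rank $j-1$, take the least $t$ with
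$\diam\zeta[q|_t]\leq r_{s_j+b_j}$, and move to the first child (in a fixed
enumeration) whose set contains $\zeta[q|_t]$. These radii do not increase along the
walk. So $\zeta[q|_t]$ lies in the set of the current node by induction, and the child
exists by R1).

Let $F(q)$ be the concatenation of the codewords along the walk. Then
$\xi\circ F=\zeta$, and constant maps $\zeta$ show that $\xi$ is surjective. All steps
that start from ranks $<k$ are determined by any prefix $q|_t$ with
$\diam\zeta[q|_t]\leq r_{s_k+b_k}=2^{-n_k-E_k-3\ell}$. These steps produce at least
$\kappa(F(q),n)$ bits when $n_{k-1}\leq n<n_k$. So $F$ is continuous and the delay is
as stated.

\smallskip\noindent\emph{The length.}
Return to $p$, $x$, $n$ and $z$ as above. The root has $\Phi=1$, so $\Lambda$ equals
$-\log\Phi$ plus the total waste on the way to $Q$. On that way
Lemma~\ref{l:Refine}b) is used at most $\lceil k/P\rceil$ times, and
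Lemma~\ref{l:Refine}a) at most once for each target rank $j<k$. Therefore
\[ \Lambda\leq-\log\Phi+\lceil k/P\rceil+14\beta k+W,\qquad
W:=\sum_{0<j<k}\eps_j(H_j-H_{j-2}+C_1), \]
where $H_j=H_j(x)$. Since $z$ serves $x$, \eqref{e:Sigma} and \eqref{e:Serve} give
\[ \len(z)\leq\log\Phi+h(x,\ell i)+2\beta k+(1+\beta)\log(i-s_{k-1})
+C_1+\log(4/\beta). \]
To estimate $W$, apply \eqref{e:Sigma} at level $s_j+1$. As $\ell(s_j+1)=n_j+4\ell$,
this gives $H_j\leq h_j+\beta(j+1)+\log(20/\beta^3)\leq h_j+C_1j$ for $j\geq1$. The
$\eps_j$ are non-increasing and the $H_j$ non-decreasing, so
\begin{align*}
\sum_{0<j<k}\eps_j(H_j-H_{j-2})&\;\leq\;2\sum_{0<j<k}\eps_j(H_j-H_{j-1})\\
&\;\leq\;2\sum_{0<j<k}\eps_j(h_j-h_{j-1}+C_1),
\end{align*}
where the second step is summation by parts. The last condition in \eqref{e:L} gives
$\eps_j\leq\frac{\beta}{3C_1}2^{-E_j/(1+\beta)}$. Hence
$W\leq\beta k+\sum_{0<j<k}2^{-E_j/(1+\beta)}(h_j-h_{j-1})$. Adding the bounds on
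$\Lambda$ and $\len(z)$ proves \eqref{e:Length}.

Finally, all wastes are non-negative, so $\kappa(p,n)\geq-\log\max\{w(z),\Phi'\}$. By
\eqref{e:Serve} and R3), both numbers are at most $\nu(B(x,7r_i))$. If $h$ comes from
$\fm$, this is at most $\fm(B(x,2^{-n}))$.\qed
\end{proof}

\begin{proof}[Theorem~\ref{t:Coding}]
Item (c) is the last sentence of Proposition~\ref{p:Schedule}.

\smallskip\noindent a)
Let $P:=\lceil5/\gamma\rceil$, $\beta:=1/(17P^2)$ and $T:=4P$. Then
$\frac1P+17\beta=\frac{P+1}{P^2}$. In this part $\calO(1)$ depends on $\gamma$ only.
Define the schedule in rounds $q=0,1,\ldots$ of $P$ steps, where round $q$ starts at
$N_q:=n_{qP}$. Let $l_q$ be the least multiple of $\ell$ that is at least
$3\ell+\frac{P+1}{P^2}c(N_q)$. For $qP<k\leq(q+1)P$, put $n_k:=n_{k-1}+l_q$, and let
$E_k$ be the least multiple of $\ell$ that is at least
\[ \max\{Pl_q,\ (1+\beta)\,c(n_k+4\ell)\}. \]
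Both $l_q$ and $E_k$ are non-decreasing. From
$c(n_k+4\ell)\leq c(N_q)+Pl_q+4\ell\leq3Pl_q$ we get $Pl_q\leq E_k\leq4Pl_q$. So
\eqref{e:Schedule} holds.

Let $n_{k-1}\leq n<n_k$ with $k$ in round $q$. Then
$l_q\leq\frac{P+1}{P^2}c(n)+4\ell$ and $c(n_k+4\ell)\leq c(n)+l_q+4\ell$. Hence
$E_k\leq(1+\frac2P)c(n)+\calO(1)$, and the delay is at most
$l_q+E_k+3\ell\leq(1+\frac4P)c(n)+\calO(1)$.

We turn to the terms of \eqref{e:Length}. Since $2^{-E_j/(1+\beta)}\leq2^{-c(t)}$ for
$t\leq n_j+4\ell$, the sum over $j$ is at most
$\sum_{t\leq n+4\ell}2^{-c(t)}\Delta h(x,t)$. For each round $q'<q$, the inequality
$y\geq1+\ln y$ gives
\[ \sum_{N_{q'}\leq t<N_{q'+1}}\frac1{c(t)}\;\geq\;\frac{Pl_{q'}}{c(N_{q'+1})}
\;\geq\;\frac{P+1}P\Big(1-\ln\frac{c(N_{q'+1})}{c(N_{q'})}\Big). \]
Summing over $q'$ and using $k\leq(q+1)P$ and $P\geq5$, we obtain
\[ \tfrac{P+1}{P^2}\,k\;\leq\;\sum\nolimits_{t<n}1/c(t)+\tfrac65\ln c(n)+\tfrac65 . \]
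Lastly $(1+\beta)\log(n-n_{k-1}+1)\leq(1+\beta)\log l_q\leq(1+\beta)\log c(n)+\calO(1)$,
and $1+\beta+\frac65\ln2<2$. This proves \eqref{e:Coding}.

\smallskip\noindent b)
Let $P:=T:=1$, $\beta:=\gamma/10$ and $S:=\lceil2^{6/\gamma}\rceil$. Put $n_1:=3\ell$.
Let $E_k$ be the least multiple of $\ell$ that is at least
$2k+2\log(1+\bar h(n_k+4\ell))$, and $n_{k+1}:=Sn_k+E_k$. Then \eqref{e:Schedule} holds,
and the sum over $j$ in \eqref{e:Length} is at most $\sum_j2^{-j}\leq1$. If
$n\geq n_{k-1}$, then $k\leq2+\log(n+1)/\log S$, so
$(1+17\beta)k\leq6+\frac\gamma2\log(n+1)$. This gives the bound on $\kappa$. If
$\bar h(n)\leq2^{\calO(n)}$, then $E_k=\calO(n_k)$ and $n_k=\calO(n_{k-1}+1)$, so the
delay is $\calO(n)$.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pointwise Quantitative Main Theorem}
\label{s:Main}

A \emph{pointwise modulus} of $f:(X,d)\to(Y,e)$ is a map $\mu:X\times\IN\to\IN$ such
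that $d(x,x')\leq2^{-\mu(x,n)}$ implies $e(f(x),f(x'))\leq2^{-n}$. A function has one
if and only if it is continuous.

\begin{theorem}[Pointwise Main Theorem]\label{t:Main}
Let $X$ and $Y$ be separable metric spaces with arbitrary Kraft profiles. Let
$(\xi,\kappa)$ and $(\upsilon,\lambda)$ be representations of them provided by
Theorem~\ref{t:Coding}, and let $c_X,c_Y:\IN\to\IN$ be their delays, rounded up.
\begin{enumerate}
\item[a)] If $f:X\to Y$ has pointwise modulus $\mu$, then it has a continuous
$(\xi,\upsilon)$-realizer $F$ such that, for every name $p$ of every $x$, every $n$,
and $m:=\mu\big(x,n+c_Y(n)+1\big)$,
\begin{equation}\label{e:Main}
\kappa(p,m)\text{ bits of $p$ determine }\lambda\big(F(p),n\big)\text{ bits of }F(p).
\end{equation}
In particular these input bits determine $f(x)$ up to $2^{-n}$, and their number obeys
the bound of Theorem~\ref{t:Coding} at precision $m$.
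\item[b)] Conversely, let $F$ be any $(\xi,\upsilon)$-realizer of $f:X\to Y$. Fix $x$,
$m$ and $n$, and suppose that \eqref{e:Main} holds for all names $p$ of $x$. Then
\[ d(x,x')\leq2^{-m-c_X(m)}\quad\Longrightarrow\quad e\big(f(x),f(x')\big)\leq2^{-n}. \]
\end{enumerate}
\end{theorem}
With constant delays, passing from $f$ to $F$ and back returns the modulus
$\mu(x,n+c_Y+1)+c_X$, and the two constants do not depend on the spaces. For profiles
that come from measures, Theorem~\ref{t:Coding} bounds $\kappa$ and $\lambda$ from both
sides, so both directions can be phrased in terms of the measures of balls alone.

For compact spaces, the number of input bits in \eqref{e:Main} is bounded as follows.
Note that every representation has $\kappa^*\geq\eta$, since the sets $\xi[w]$ with
$|w|=\kappa^*(m)$ cover $X$ and have diameter at most $2^{-m}$.

\begin{corollary}\label{c:Compact}
For every $\gamma\in(0,1]$ there is $a\in\IN$ such that every compact metric space, of
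entropy $\eta$, has admissible representations of each of the following kinds.
\begin{enumerate}
\item[a)] For any constant $c\geq1$: delay $(1+\gamma)c+a$ and
\[ \kappa^*(m)\leq(1+2^{-c})\,\eta(m+a)+m/c+2\log c+a . \]
\item[b)] Linear delay and $\kappa^*(m)\leq(1+o(1))\,\eta(m+a)+\calO(\log m)$.
\item[c)] Some delay, which is linear if $\eta(n)\leq2^{\calO(n)}$, and
\[ \kappa^*(m)\leq\eta(m+a)+(1+\gamma)\log(m+1)+a . \]
\end{enumerate}
\end{corollary}

\begin{remark}\label{r:Uniform}
Fix $\eps>0$. The representation in Corollary~\ref{c:Compact}a) can be padded, without
changing its delay, so that all names satisfy
\[ \eps\,\eta(n)\;\leq\;\kappa(p,n)\;\leq\;
(1+2^{-c}+\eps)\,\eta\big(n+\calO(1)\big)+n/c+\calO(1). \]
For such representations of compact spaces whose entropies grow at least linearly,
Theorem~\ref{t:Main} implies the uniform estimates \eqref{e:Old}.
\end{remark}

\subsection{Proofs}

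\begin{proof}[Theorem~\ref{t:Main}]
Apart from the bound on the number of bits, we use only that the two representations
have delays $c_X$ and $c_Y$.

\smallskip\noindent a)
The map $\zeta:=f\circ\xi$ is continuous. Write it as $\upsilon\circ F$ according to
Definition~\ref{d:Delay}b). Since $\xi[p|_{\kappa(p,m)}]\subseteq B(x,2^{-m})$, the set
$\zeta[p|_{\kappa(p,m)}]$ lies in $B(f(x),2^{-n-c_Y(n)-1})$. So its diameter is at most
$2^{-n-c_Y(n)}$, and \eqref{e:Main} follows.

\smallskip\noindent b)
Let $d(x,x')\leq2^{-m-c_X(m)}$. Let $\zeta$ be defined on two sequences only, with
values $x$ and $x'$. Apply Definition~\ref{d:Delay}b) to $\zeta$ with $k=0$. This gives
$\xi$-names $p$ of $x$ and $p'$ of $x'$ that agree on their first $\kappa(p,m)$ bits. By
\eqref{e:Main}, $F(p)$ and $F(p')$ agree on their first $\lambda(F(p),n)$ bits. Hence
$e(f(x),f(x'))\leq2^{-n}$.\qed
\end{proof}

\begin{proof}[Corollary~\ref{c:Compact}]
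Use Theorem~\ref{t:Coding} with $h(x,n)=\eta(n+1)$, and increase $a$ by one. For (b)
take $c(n)=n+1$. The second sum in \eqref{e:Coding} is then at most
$\eta(N+1)+2^{-N}\eta(m+a)$ for every fixed $N$.\qed
\end{proof}

\begin{proof}[Remark~\ref{r:Uniform}]
At each node of rank $j$, insert zeros before the next codeword so that
$\lceil\eps\,\eta(n_{j+P})\rceil$ zeros have been inserted in total. Their positions
depend only on the part of the branch already chosen, so the delay is unchanged. For
$n_{k-1}\leq n<n_k$, the last node of rank $j<k$ has $k\leq j+P<k+P$. As $c$ is constant,
$n\leq n_{j+P}\leq n+\calO(1)$. This gives both bounds.

Let $\theta$ be the entropy of $Y$. To obtain $k$ output bits, apply
Theorem~\ref{t:Main}a) with $n=\theta^{-1}(\lceil k/\eps\rceil)$. Conversely, if $F$ has
modulus $\nu$, apply Theorem~\ref{t:Main}b) with
$m=\eta^{-1}(\lceil\nu(\lambda^*(n))/\eps\rceil)$. Since the entropies grow at least
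linearly, $\kappa^*\leq\lin(\eta)$ and $\lambda^*\leq\lin(\theta)$, and \eqref{e:Old}
follows.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and Perspective}
\label{s:Conclusion}

When bits are counted name by name, the quantitative Main Theorem needs neither
compactness nor a constant factor in the entropy. By Example~\ref{x:Kraft}d), any
continuous representation of a metric space can be replaced by an admissible one whose
names are longer only by a constant shift in precision and by the redundancy in
\eqref{e:Coding}. That redundancy has two sources. Code lengths are integers, which costs
$1/c$ per bit of precision. Cells must overlap, which costs $2^{-c}$ per bit of entropy.

Our lower bounds concern the worst case over all spaces. They do not classify the
individual spaces that have a representation with modulus $\eta(n+\calO(1))+\calO(1)$.
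The following also remain open.

\begin{question}
\begin{enumerate}
\item[a)] Can the delay $(1+\gamma)c+\calO(1)$ in Theorem~\ref{t:Coding}a) be lowered to
$c+\calO(\log c)$, with the shift in the argument of $h$ still bounded?
\item[b)] For a computable metric space with a suitably effective Kraft profile, can the
representation and the reductions be made computable, and within what time?
\end{enumerate}
\end{question}

\end{document}
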